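# Gaussian heat kernel upper bounds without Harnack or Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Charalambous–Lu upper bound for the heat kernel of a weighted manifold whose $q$-Bakry–Émery tensor is locally bounded below. The mean value inequality is obtained from Bernstein's gradient estimate by looking at one well-chosen point. No Harnack, Poincaré or Sobolev inequality, iteration, or warped product is used. We also derive the $p$-independence of the $L^p$ spectrum.

## 1. Introduction

Let $(M^n,g)$ be a complete connected Riemannian manifold, let $f\in C^\infty(M)$, and let $q>0$ be real. Put
$$d\mu=e^{-f}dv,\qquad L=\Delta-\nabla f\cdot\nabla,\qquad \mathrm{Ric}_f^q=\mathrm{Ric}+\nabla^2f-\tfrac1q\,df\otimes df,\qquad N=n+q .$$
Write $V(x,r)=\mu(B(x,r))$. Let $H$ be the minimal heat kernel of $L$ with respect to $\mu$, and let $\lambda\ge0$ be the bottom of the $L^2(\mu)$ spectrum of $-L$. Until Section 5, $C$ denotes constants that depend only on $N$.

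**Theorem 1.** *Let $x,y\in M$, $d=d(x,y)$, $t>0$ and $K\ge 0$. If $\mathrm{Ric}_f^q\ge -K$ on $B(x,\sqrt t)\cup B(y,\sqrt t)$, then*
$$H(x,y,t)\le \frac{C\,(1+Kt+d^2/t)^{N/2}}{\sqrt{V(x,\sqrt t)\,V(y,\sqrt t)}}\,\exp\Big(-\lambda t-\frac{d^2}{4t}+\sqrt{(N-1)Kt}\Big).$$

Since $(1+Kt+d^2/t)^{N/2}\le e^{N\sqrt{Kt}}(1+d^2/t)^{N/2}$, it follows that for every $\delta>0$
$$H(x,y,t)\le \frac{C(\delta,N)}{\sqrt{V(x,\sqrt t)\,V(y,\sqrt t)}}\,\exp\Big(-\lambda t-\frac{d^2}{(4+\delta)t}+2N\sqrt{Kt}\Big).\tag{1}$$

The main theorem of Charalambous and Lu [CL, Theorem 5.6] is (1) for integer $q$, with unspecified constants in place of $4+\delta$ and $2N$. It assumes that $\mathrm{Ric}_f^q\ge-K$ on $B(o,4R+4)$, that $x,y\in B(o,R/4)$ and that $t<R^2/4$. If the curvature bound holds on all of $M$, it allows all $x,y,t$. In both cases the hypothesis of Theorem 1 holds, so Theorem 1 contains that result at full strength.

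### Known proofs

The usual proofs combine volume comparison, an integral estimate such as that of Davies [D], and a mean value inequality for the heat equation. The first two ingredients are short. The work lies in the third, for which I know three routes.

1. **The Li–Yau inequality** [LY]. One derives a nonlinear differential inequality for $|\nabla\log u|^2-\beta\,\partial_t\log u$, localizes it, and integrates the resulting estimate along space-time paths to get a Harnack inequality. In this way Davies [D] obtained the factor $e^{-\lambda t-d^2/4t}$, and X.-D. Li [L] treated weighted manifolds. The recent proofs in [X] and [BY] also start from a Li–Yau inequality.

2. **Iteration** (Grigor'yan [G1], Saloff-Coste [SC], and Wu–Wu [WW] for weighted manifolds). One proves a Poincaré inequality, deduces a Sobolev or Faber–Krahn inequality, and runs an iteration of De Giorgi–Moser type. The proof in [CL] quotes Saloff-Coste's estimate on warped products $M\times S^q$ and then collapses the fibres.

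3. **Wang's dimension-free Harnack inequality** [W]; see [T]. This route is short under a global curvature bound. Its localization in [ATW] uses stochastic analysis.

Baudoin and Yang [BY, Theorems A and C] show that volume doubling and the global bound $\|\nabla e^{tL}\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ imply Gaussian estimates. Their argument passes through the Poincaré, Cheng–Yau and Li–Yau inequalities.

### What is new

The contribution is the proof. We replace these routes by one linear maximum principle (Lemma 3) and one choice of point (Lemma 4). Near a point where a suitably weighted $u^2$ is largest, $u$ is bounded by a multiple of its value there. The gradient estimate then keeps $|u|$ large on a small ball, and the weight exactly compensates for the small volume of that ball.

The tools are classical. Lemma 3 is Bernstein's method with Calabi's treatment of the cut locus [C]; compare [K]. The weighted maximum is Heinz's trick, familiar from $\varepsilon$-regularity [S]. The exponential weight and the choice of radius in Section 4 follow Davies [D]. To my knowledge they have not been combined in this way to prove (1). I claim no novelty for the sharp Gaussian exponent.

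### Facts taken as known

We use basic properties of the cut locus and of polar coordinates, and Bochner's formula
$$\tfrac12L|\nabla v|^2=|\nabla^2v|^2+\langle\nabla v,\nabla Lv\rangle+\mathrm{Ric}_f^q(\nabla v,\nabla v)+\tfrac1q\langle\nabla f,\nabla v\rangle^2. \tag{2}$$

We also use the following facts, which hold on every weighted manifold [G2, Chapters 4, 5, 7]. Let $W$ be the closure of $C_c^\infty(M)$ in $W^{1,2}(\mu)$, let $A$ be the Friedrichs extension of $-L$, and let $P_t=e^{-tA}$. Norms without a subscript are those of $L^2(\mu)$.

* The space $W$ contains the compactly supported Lipschitz functions and is preserved by multiplication by bounded Lipschitz functions. On $W$ we have $\|\nabla v\|^2\ge\lambda\|v\|^2$.
* The kernel $H$ of $P_t$ is symmetric, $H(x,\cdot,t)\in L^2$, and $H(x,y,2t)=\int H(x,\cdot,t)H(y,\cdot,t)\,d\mu$.
* For $\varphi\in L^2$, the function $u=P_t\varphi$ is a smooth solution of $\partial_tu=Lu$ for $t>0$. As a curve in $L^2$ it is continuous for $t\ge0$, and $u'=-Au$ for $t>0$.

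## 2. Comparison geometry

The following lemma is standard [Q]. We prove it for completeness.

**Lemma 2.** *Suppose $\mathrm{Ric}_f^q\ge-K$ on $B(p,b)$. Put $r=d(p,\cdot)$, $m=N-1$ and $\kappa=\sqrt{mK}$. Then $Lr\le m/r+\kappa$ on $B(p,b)$, away from $p$ and its cut locus. Moreover,*
$$V(p,b)\le (b/a)^Ne^{\kappa b}\,V(p,a)\qquad(0<a\le b).$$

*Proof.* Consider $h=Lr$ along a minimizing geodesic from $p$. Since $\nabla^2r$ has rank at most $n-1$, Cauchy–Schwarz gives $h^2\le m\big(|\nabla^2r|^2+(\partial_rf)^2/q\big)$. So (2) with $v=r$ gives $h'\le K-h^2/m$. The function $G=r^2h-mr-\kappa r^2$ tends to $0$ as $r\to0$, and
$$G'\le Kr^2-(rh-m)^2/m .$$
The right side is negative wherever $G>0$. Hence $G\le0$, which is the first claim.

Let $J(r,\omega)$ be the density of $\mu$ in polar coordinates, set equal to $0$ from the cut point on. Since $\partial_r\log J=h$, the function $r^{-m}e^{-\kappa r}J$ is nonincreasing in $r$. Thus $J(bs/a,\omega)\le(b/a)^me^{\kappa b}J(s,\omega)$ for $0<s<a$. Integrate in $s$ and $\omega$. ∎

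## 3. The mean value inequality

Write $Q(z,s,\rho)=\overline B(z,\rho)\times[s-\rho^2,s]$. A *solution on $Q$* is a smooth real solution of $\partial_tu=Lu$ on a neighbourhood of $Q$. Both lemmas in this section are invariant under translation in time and under the rescaling $g\mapsto\rho^{-2}g$, $t\mapsto\rho^{-2}t$.

**Lemma 3 (Bernstein estimate).** *If $\mathrm{Ric}_f^q\ge-\rho^{-2}$ on $B(z,\rho)$ and $u$ is a solution on $Q=Q(z,s,\rho)$, then*
$$|\nabla u(z,s)|\le 5\sqrt N\,\rho^{-1}\max_Q|u|.$$

*Proof.* Assume $\rho=s=1$, and let $r=d(z,\cdot)$. On the compact set $\{r^2\le t\le1\}$ consider
$$F=\eta^2|\nabla u|^2+25Nu^2,\qquad \eta=t-r^2 .$$
Since $|\nabla u(z,1)|^2\le F(z,1)$, it suffices to show that $\eta|\nabla u|=0$ at a maximum point $(w,\tau)$ of $F$. Suppose not.

If $w\ne z$, replace $r$ by $d(z,p)+d(p,\cdot)$, where $p$ is the midpoint of a minimizing geodesic from $z$ to $w$. This function is smooth near $w$, is at least $d(z,\cdot)$, and equals it at $w$. So the new $F$ still has a local maximum at $(w,\tau)$ among times $t\le\tau$. Lemma 2, centred at $p$, gives $L(r^2)\le2+4m+2\sqrt m\le 5N-1$ at $w$. If $w=z$, then $r^2$ is already smooth near $w$, and $L(r^2)=2n$ at $w$.

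Put $\square=L-\partial_t$. In either case, at $(w,\tau)$ we have
$$\square F\le0,\qquad 0<\eta\le1,\qquad|\nabla\eta|\le2,\qquad \square(\eta^2)\ge2\eta\,\square\eta\ge-10N.$$
Also $\square(u^2)=2|\nabla u|^2$, and (2) gives $\square|\nabla u|^2\ge2|\nabla^2u|^2-2|\nabla u|^2$. Therefore
$$\begin{aligned}\square F&=\eta^2\,\square|\nabla u|^2+8\eta\,\nabla^2u(\nabla\eta,\nabla u)+\big(\square(\eta^2)+50N\big)|\nabla u|^2\\
&\ge2\eta^2|\nabla^2u|^2-16\eta|\nabla^2u||\nabla u|+(40N-2)|\nabla u|^2\\
&\ge(40N-34)|\nabla u|^2>0,\end{aligned}$$
a contradiction. ∎

**Lemma 4 (mean value inequality).** *If $\mathrm{Ric}_f^q\ge-\rho^{-2}$ on $B(x,3\rho)$ and $u$ is a solution on $Q(x,T,\rho)$, then*
$$u(x,T)^2\le\frac{C}{V(x,\rho)}\ \max_{T-\rho^2\le s\le T}\int_{B(x,\rho)}u(\cdot,s)^2\,d\mu .$$

*Proof.* Assume $\rho=1$ and $u(x,T)\neq0$. Write $Q_\sigma=Q(x,T,\sigma)$, with $Q_0=\{(x,T)\}$. By compactness we can choose $\sigma\in[0,1]$ and $(z,s)\in Q_\sigma$ to maximize
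$$(1-\sigma)^Nu(z,s)^2 .$$
Put $\theta=(1-\sigma)/2>0$ and $U=|u(z,s)|$. Comparison with the radii $0$ and $\sigma+\theta$ gives
$$u(x,T)^2\le(2\theta)^NU^2,\qquad |u|\le2^{N/2}U\ \text{ on }Q_{\sigma+\theta}.$$

For $w\in B(z,\theta/2)$ we have $Q(w,s,\theta/2)\subset Q_{\sigma+\theta}$, so Lemma 3 gives $|\nabla u(w,s)|\le CU/\theta$. Hence there is $c=c(N)\in(0,\frac12)$ such that
$$|u(\cdot,s)|\ge U/2\quad\text{on }B(z,c\theta)\subset B(x,1).$$
Since $B(x,1)\subset B(z,2)\subset B(x,3)$, Lemma 2 gives $V(x,1)\le C\theta^{-N}V(z,c\theta)$. The powers of $\theta$ cancel:
$$u(x,T)^2\,V(x,1)\le CU^2\,V(z,c\theta)\le 4C\int_{B(x,1)}u(\cdot,s)^2\,d\mu .\qquad∎$$

## 4. The Gaussian bound

**Lemma 5.** *Suppose $\mathrm{Ric}_f^q\ge-\rho^{-2}$ on $B(x,3\rho)$, and let $T>\rho^2$. If $\psi$ is bounded and $\alpha$-Lipschitz with $\alpha\rho\le1$, then*
$$\big\|e^{\psi(x)-\psi}H(x,\cdot,T)\big\|\le C\,V(x,\rho)^{-1/2}\,e^{(\alpha^2-\lambda)T}.$$

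*Proof.* We may assume $\psi(x)=0$. Put
$$E=\|e^{-\psi}H(x,\cdot,T)\|^2,\qquad u(\cdot,s)=P_s\big(e^{-2\psi}H(x,\cdot,T)\big),\qquad v=e^\psi u.$$
Then $u(x,T)=E=\|v(\cdot,0)\|^2$. For $s>0$,
$$\frac12\frac{d}{ds}\|v\|^2=-\int\langle\nabla(e^{-\psi}v),\nabla(e^{\psi}v)\rangle\,d\mu=\int\big(v^2|\nabla\psi|^2-|\nabla v|^2\big)d\mu\le(\alpha^2-\lambda)\|v\|^2 .$$
Hence $\|v(\cdot,s)\|^2\le e^{2(\alpha^2-\lambda)s}E$.

The test function $(\rho-d(x,\cdot))_+$ and Lemma 2 give $\lambda\rho^2\le4V(x,\rho)/V(x,\rho/2)\le C$. So $\|v(\cdot,s)\|^2\le Ce^{2(\alpha^2-\lambda)T}E$ for $T-\rho^2\le s\le T$. On $B(x,\rho)$ we have $|\psi|\le1$, and thus $|u|\le e|v|$. Lemma 4 now gives
$$E^2=u(x,T)^2\le C\,V(x,\rho)^{-1}e^{2(\alpha^2-\lambda)T}E .\qquad∎$$

**Proof of Theorem 1.** Take
$$T=\frac t2,\qquad\alpha=\frac d{2t},\qquad\rho^{-2}=\frac9t+K+\alpha^2,\qquad\psi=\alpha\min\{d(y,\cdot),d\}.$$
Then $3\rho\le\sqrt t$, $K\le\rho^{-2}$ and $\alpha\rho\le1$. So Lemma 5 applies both to $(x,\psi)$ and to $(y,-\psi)$. Since $\psi(x)-\psi(y)=\alpha d$, Cauchy–Schwarz gives
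$$e^{\alpha d}H(x,y,t)=\int e^{\psi(x)-\psi}H(x,\cdot,T)\;e^{\psi-\psi(y)}H(y,\cdot,T)\,d\mu\le\frac{C\,e^{(\alpha^2-\lambda)t}}{\sqrt{V(x,\rho)V(y,\rho)}} .$$
Here $\alpha^2t-\alpha d=-d^2/4t$. Finally, Lemma 2 gives
$$V(x,\sqrt t)\le\Big(9+Kt+\frac{d^2}{4t}\Big)^{N/2}e^{\sqrt{(N-1)Kt}}\,V(x,\rho),$$
and the same holds at $y$. ∎

This completes the proof of the main theorem.

## 5. Application: the $L^p$ spectrum

In [CL] the heat kernel bound is applied to prove the next theorem [CL, Theorem 6.4]. It extends results of Hempel–Voigt [HV] and Sturm [St]. We derive it directly from Lemma 5. The method is the known one of Combes–Thomas conjugation [CT] and weighted norm estimates; see [KV].

For $1\le p<\infty$, $P_t$ is a strongly continuous contraction semigroup on complex $L^p(\mu)$. Let $-A_p$ be its generator, so that $A_2=A$, and put $A_\infty=A_1^*$. The essential spectrum is the spectrum with the isolated eigenvalues of finite algebraic multiplicity removed.

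**Theorem 6.** *Suppose $\mathrm{Ric}_f^q\ge-K$ on $M$. Suppose also that for each $\varepsilon>0$ there is $C_\varepsilon$ such that $V(x,r)\le C_\varepsilon e^{\varepsilon r}V(x,1)$ for all $x$ and $r$. Then the spectrum and the essential spectrum of $A_p$ are independent of $p\in[1,\infty]$.*

*Proof.* By duality we may assume $p<\infty$. Fix $\xi\notin\sigma(A)$ and put $R=(A-\xi)^{-1}$. Constants may now depend on $M$, $f$, $q$ and $\xi$, but not on $x$, $y$ or $\psi$.

*Step 1: $P_1RP_1$ is bounded on $L^p$.* The map $A-\xi:W\to W^*$ is an isomorphism. If $\psi$ is real, bounded and $\alpha$-Lipschitz, then $e^\psi Ae^{-\psi}$ has the bilinear form
$$\int\langle\nabla u-u\nabla\psi,\nabla v+v\nabla\psi\rangle\,d\mu .$$
It therefore differs from $A$ by at most $2\alpha+\alpha^2$ in the norm of maps $W\to W^*$. By the Neumann series we can fix $\alpha\in(0,1]$ such that $\|e^\psi Re^{-\psi}\|_{2\to2}\le C$ for all such $\psi$.

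Put $h_x=H(x,\cdot,1)$. The operator $P_1RP_1$ has kernel $k(x,y)=\int h_x\,Rh_y\,d\mu$, and
$$e^{\psi(x)-\psi(y)}k(x,y)=\int\big(e^{\psi(x)-\psi}h_x\big)\;e^\psi Re^{-\psi}\big(e^{\psi-\psi(y)}h_y\big)\,d\mu .$$
Take $\psi=\alpha\min\{d(y,\cdot),d\}$, where $d=d(x,y)$. Lemma 5 with $T=1$ and $\rho^{-2}=2+K$, followed by Lemma 2, gives
$$|k(x,y)|\le Ce^{-\alpha d}\,V(x,1)^{-1/2}V(y,1)^{-1/2}.$$
The growth hypothesis with $\varepsilon=\alpha/2$ gives $V(x,1)\le V(y,1+d)\le Ce^{\alpha d/2}V(y,1)$. Hence
$$\int|k(x,y)|\,d\mu(y)\le\frac C{V(x,1)}\sum_{j\ge0}e^{-3\alpha j/4}\,V(x,j+1)\le C\sum_{j\ge0}e^{-\alpha j/4}<\infty .$$
The same bound holds with $x$ and $y$ exchanged, so Schur's test proves the claim.

*Step 2: $\sigma(A_p)\subset\sigma(A)$.* By the spectral theorem, for every $t>0$,
$$(I-e^{\xi t}P_t)R=R(I-e^{\xi t}P_t)=\int_0^te^{\xi s}P_s\,ds. \tag{3}$$
Taking $t=2$ gives $R=\int_0^2e^{\xi s}P_s\,ds+e^{2\xi}P_1RP_1$. So $R$ extends from $L^2\cap L^p$ to a bounded operator on $L^p$, and (3) holds on $L^p$ by density. Dividing (3) by $t$ and letting $t\to0$ shows that this extension is $(A_p-\xi)^{-1}$.

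*Step 3: $\sigma(A)\subset\sigma(A_p)$.* Let $a\in\sigma(A)$ and $\xi=a+i\varepsilon$ with $\varepsilon>0$. The operator $R$ is symmetric for the pairing $\int uv\,d\mu$, so it has the same norm on $L^p$ and on $L^{p/(p-1)}$. By the Riesz–Thorin theorem and Step 2,
$$\varepsilon^{-1}=\|R\|_{2\to2}\le\|(A_p-\xi)^{-1}\|_{p\to p}.$$
Letting $\varepsilon\to0$ shows that $a\in\sigma(A_p)$.

Thus the spectra coincide. By Step 2, the Riesz projections of $A$ and $A_p$ at an isolated spectral point agree on $L^2\cap L^p$. This subspace is dense in both spaces, so the projections have the same rank. Hence the essential spectra coincide too. ∎
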